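\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{propos}[thm]{Proposition}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\XX}{\mathcal X}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}

\title{The invariant measures of the harness process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all invariant probability measures of the continuous-time harness
process on $\R^{\Z^d}$, for every irreducible finite-range kernel and every
noise distribution. No integrability, growth or translation invariance is
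assumed. For nondegenerate noise, an invariant measure exists if and only if
$d\ge3$ and the noise has a finite moment of order $1+2/d$. For centered noise,
every invariant measure is then the law of the limit from the flat
configuration plus an independent random harmonic function. Under the same
condition the stationary fields in increasing regions converge almost surely.
This answers questions of Ferrari and Niederhauser.
\end{abstract}

\section{Introduction}

\paragraph{The harness process}
Let $p$ be a finitely supported probability on $\Z^d$ whose random walk is
irreducible. It need not be symmetric or centered. For
$\zeta\in\XX=\R^{\Z^d}$ put
\[
 P\zeta(i)=\sum_jp(j-i)\zeta(j),\qquad A=P-I,
\]
and call $h\in\XX$ \emph{harmonic} if $Ah=0$. Let $G$ be a probability on $\R$,
the \emph{noise}. Each site carries a Poisson clock of rate one. When the clock
at $i$ rings, the height $\eta(i)$ is replaced by $P\eta(i)+\eps$, where $\eps$
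is a fresh sample of $G$. In Hammersley's original \emph{serial} harness
\cite{H}, all sites are updated simultaneously instead. For $G=\delta_0$ we get
the \emph{no-noise process}, also known as the smoothing process \cite{LS} or
the asynchronous DeGroot dynamics \cite{EPP}. The process can be started from
any point of $\XX$, and by an invariant measure we mean any invariant
probability on $\XX$.

\paragraph{Earlier work}
Suppose that $G$ is centered with finite variance and that $d\ge3$. The main
theorem of Ferrari and Niederhauser \cite[Section 4]{FN} states that the
process in a region $\Lambda$, started flat in the remote past, converges almost
surely and in $L^2$ to a stationary process $\eta^\Lambda_t$. It also states that
$\eta_t^\Lambda$ converges in $L^2$ as $\Lambda$ increases, and that its law is
the only invariant measure when $\Lambda$ is finite. Almost sure convergence in
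$\Lambda$ is left open there. For $\eta_t=\eta_t^{\Z^d}$, the authors conjecture
that its law is the only ergodic invariant measure of mean zero. They also ask
two stronger questions: whether the invariant measures of the no-noise process
live on harmonic functions, and whether all invariant measures of the harness
process are mixtures of the laws of $\eta_t+h$ with $h$ harmonic.

The answers known to us assume moments of the invariant measure. Hsiao
\cite{Hs1,Hs2} proved uniqueness under a second moment condition. Andjel
\cite{A} characterized the invariant measures of the smoothing process that
have finite first moments. For the increments of the serial harness,
Sepp\"al\"ainen and Zhai \cite{SZ} classified the invariant measures whose
centered first absolute moments at $i$ are $o(|i|^{1/2})$. They also showed that
the heights have no invariant measure in $d\le2$ when the noise has finite
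variance. For the serial harness with symmetric noise, Toom \cite{T} found that
$1+2/d$ is the critical moment exponent for convergence from the flat
configuration.

\paragraph{Results}
We answer both questions on $\Z^d$ with no hypothesis on the invariant measure.
Theorem~\ref{t:zero} says that, in every dimension, each invariant measure of
the no-noise process is concentrated on harmonic functions. Our main result,
Theorem~\ref{t:main}, says that if $G$ is not a point mass, an invariant measure
exists exactly when
\begin{equation}\label{cond}
 d\ge3\qquad\text{and}\qquad\int|x|^{1+2/d}\,G(dx)<\infty .
\end{equation}
For centered $G$ satisfying \eqref{cond}, time and space convergence both hold
almost surely, and the invariant measures are precisely the laws of
\[
 \eta_0+h,\qquad h\text{ a random harmonic function independent of }\eta_0 .
\]
The uniqueness conjecture follows. For Gaussian noise and symmetric $p$ with
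$p(0)=0$, it also follows that every invariant measure is a Gibbs measure. We
do not classify the invariant measures in other infinite regions. For the
process seen from the height at the origin we prove only the conjectured
uniqueness among ergodic measures.

Theorem~\ref{t:zero} depends on the randomness of the clocks. By
irreducibility, $\sum_jp(j)e^{\theta\cdot j}$ takes every complex value as
$\theta$ ranges over $\mathbb C^d$. The value $-1$ gives a function
$\phi(j)=\re e^{\theta\cdot j}$ with $P\phi=-\phi$, so the uniform law on
$\{\phi,-\phi\}$ is invariant for the serial no-noise dynamics. The value
$1+\im$ gives a periodic solution of the averaged equation $\partial_tu=Au$.
The theorem is thus false for both of these dynamics.

With Poisson clocks, one extra ring at $j$ changes a later height at the origin
by a random multiple of $A\zeta(j)$. Tightness of that height therefore limits
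the growth of $A\zeta$. This growth bound implies that the $L^{3/2}$ and $L^2$
norms of the height are comparable at most times, so that tightness bounds its
mean and variance. Finally, $Au_t(0)$ is much less sensitive to distant rings
than $u_t(0)$, and this forces it to vanish.

Sections \ref{s2} and \ref{s3} contain the construction and the estimates of
the random weights. Theorem~\ref{t:zero} is proved in Section~\ref{s4},
Theorem~\ref{t:main} in Section~\ref{s5}, and the consequences in
Section~\ref{s6}. Unless otherwise indicated, $c$ and $C$ are positive constants
that depend only on $p$ and may change from line to line.

\section{Graphical construction}\label{s2}

We use the representation of \cite{FN}. Start a walk at site $i$ at time $t$ and
run it backwards in time, making an independent $p$-step at each ring it meets
in $(s,t]$. Let $B_{t,s}(i,j)$ be the conditional probability, given the clocks,
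that it ends at $j$. These stochastic matrices are independent over disjoint
time intervals, satisfy $B_{t,s}=B_{t,s'}B_{s',s}$ for $s\le s'\le t$, and fix
harmonic functions. Also $\E B_{t,s}=P_{t-s}$, where $P_r=e^{rA}$ has kernel
$p_r(j-i)$.

The clocks allow a prescribed sequence of $n$ steps within time $r$ with
probability at most $r^n/n!$, and there are at most $C^n$ such sequences. Hence
the largest distance that the clocks allow the walk to travel in time $r$ has
all exponential moments. In particular, the rows of $B_{t,s}$ have finite
support. The process started at time $s$ from any $\zeta\in\XX$ is therefore
well defined, and its value at time $t$ is
\begin{equation}\label{rep}
 B_{t,s}\zeta+\eta_{[s,t]},\qquad
 \eta_{[s,t]}(i)=\sum_{(T,j):\,s<T\le t}B_{t,T}(i,j)\,\eps(T,j).
\end{equation}
Here $(T,j)$ runs over the rings and $\eps(T,j)$ are their noise variables.
Since \eqref{rep} is continuous in $\zeta$, the process is Feller for the product
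topology. Killing the walk outside $\Lambda\subset\Z^d$ gives weights
$B^\Lambda_{t,s}$, increasing in $\Lambda$, and the process
$\eta^\Lambda_{[s,t]}$ with zero boundary values.

Fix $t$. For a finitely supported signed measure $\alpha$ put
$b^\alpha_r=\alpha B_{t,t-r}$, a left-continuous process whose law does not
depend on $t$. We write $b_r$ when $\alpha=\delta_0$ and $a_r$ when
$\alpha=p-\delta_0$. Let $\widetilde N_j(r)$ be the number of rings of $j$ in
$[t-r,t]$ minus $r$.

\begin{lemma}\label{l:mart}
Let $\zeta\in\XX$ be such that $w=A\zeta$ grows at most exponentially. Put
$f_s=P_sw$ and $g_s=\zeta+\int_0^sf_{s'}\,ds'$. Then
\begin{equation}\label{mart}
 \alpha B_{t,0}\zeta=\alpha g_t
 +\sum_j\int_0^tb_r^\alpha(j)f_{t-r}(j)\,d\widetilde N_j(r).
\end{equation}
This variable has mean $\alpha g_t$ and variance
$\sum_j\int_0^t\E[b^\alpha_r(j)^2]f_{t-r}(j)^2\,dr<\infty$.
\end{lemma}

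\begin{proof}
We have $Ag_s=f_s=\partial_sg_s$. As a function of $r$, the finite sum
$\sum_jb^\alpha_r(j)g_{t-r}(j)$ has derivative $-\sum_jb^\alpha_r(j)f_{t-r}(j)$
between rings, and jumps by $b^\alpha_r(j)Ag_{t-r}(j)$ at a ring of $j$. This
gives \eqref{mart}. The integrand is predictable, and it is square integrable by
the exponential moments noted above.
\end{proof}

\section{Estimates of the weights}\label{s3}

\paragraph{Exponential tilts}
Let $\lambda(\theta)=\sum_jp(j)e^{\theta\cdot j}-1$. By irreducibility, the
support of $p$ lies in no half-space $\{x:x\cdot y\ge0\}$, $y\ne0$, and hence in
no affine hyperplane. So $\lambda$ is strictly convex on $\R^d$, its gradient is
a diffeomorphism of $\R^d$, and the sets
\[
 \ZZ=\{\theta\in\R^d:\lambda(\theta)=0\},\qquad
 \Theta=\{\theta\in\R^d:\operatorname{dist}(\theta,\ZZ)\le1\}
\]
are compact. The probability
$p_r^\theta(j)=e^{\theta\cdot j-r\lambda(\theta)}p_r(j)$ has Fourier transform
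$e^{r(\lambda(\theta+\im\xi)-\lambda(\theta))}$, and
\begin{equation}\label{four}
 \lambda(\theta)-\re\lambda(\theta+\im\xi)\ge c|\xi|^2,
 \qquad\theta\in\Theta,\ \xi\in[-\pi,\pi]^d .
\end{equation}
Fourier inversion gives $p_r^\theta(j)\le C(1+r)^{-d/2}$ and the local limit
theorem, both uniformly in $\theta\in\Theta$. Thus for each $L$ there is
$c_L>0$ such that
\begin{equation}\label{llt}
 p_r^\theta(j)\ge c_Lr^{-d/2}\qquad
 \text{if }r\ge1/c_L\text{ and }|j-r\nabla\lambda(\theta)|\le L\sqrt r .
\end{equation}

For $j\ne0$ let $\theta_j\in\ZZ$ maximize $\theta\cdot j$ on $\{\lambda\le0\}$,
and let $\theta_0=0$. Put
\[
 \gamma(j)=\theta_j\cdot j,\qquad v_j=\nabla\lambda(\theta_j),\qquad
 Q(r,j)=\frac{|j-rv_j|^2}{1+r+|j|}.
\]
Note that $v_0$ is the mean of $p$. In the \emph{centered case} $v_0=0$, we have
$\ZZ=\{0\}$, $\gamma=0$ and $v_j=0$, and we set $\tau_j=|j|^2$. In the
\emph{drift case} $v_0\neq0$, the gradient of $\lambda$ does not vanish on $\ZZ$,
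so $j=\tau_jv_j$ for a number $\tau_j$ with $c|j|\le\tau_j\le C|j|$. In both
cases set $n_j=\lceil\tau_j\rceil+1$. By \eqref{llt}, and by irreducibility for
small $j$,
\begin{equation}\label{peak}
 p_{n_j}(j)\ge c(1+|j|)^{-d}e^{-\gamma(j)} .
\end{equation}
There is also $c_1>0$ such that, for each $r\ge0$ and $j$, some
$\theta\in\Theta$ satisfies
\begin{equation}\label{cher}
 p_r(j)\le e^{-\theta\cdot j+r\lambda(\theta)}\le e^{-\gamma(j)-c_1Q(r,j)} .
\end{equation}
To see this, take $\theta=\theta_j+z$ with $z$ a small fixed multiple of
$(j-rv_j)/(1+r+|j|)$, and use $\lambda(\theta_j+z)\le z\cdot v_j+C|z|^2$.
Finally, $j\mapsto e^{\theta\cdot j}$ is harmonic for $\theta\in\ZZ$, so
\begin{equation}\label{harm}
 \sum_jB_{t,s}(i,j)e^{\theta\cdot(j-i)}=1,\qquad\theta\in\ZZ .
\end{equation}

\paragraph{Second moments}
As is usual for linear systems (see \cite{LS}), the second moments satisfy a
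closed equation.

\begin{lemma}\label{l:two}
If $t\ge C$, $\theta\in\Theta$ and $|\lambda(\theta)|\le t^{-1/3}$, then for all $j$
\[
 \E b_t(j)^2+t^{2/3}\,\E a_t(j)^2\le Ct^{-d}e^{-2\theta\cdot j+2t\lambda(\theta)} .
\]
\end{lemma}

\begin{proof}
For $r\le t$, let $x_r(j)$, $y_r(j)$ and $\kappa_r(j)$ be the products of
$e^{2\theta\cdot j-2r\lambda(\theta)}$ with $\E b_r(j)^2$, $\E a_r(j)^2$ and
$(\partial_rp_r(j))^2$, respectively. Their $\ell^1$ norms are locally bounded
in $r$, because $\E b_r(j)^2\le p_r(j)$. Lemma~\ref{l:mart}, applied to the
indicator of a site, gives
\begin{equation}\label{renew}
 x=(p^\theta)^2+x\star\kappa,\qquad y=\kappa+y\star\kappa,
\end{equation}
where $\star$ is convolution in space and time.

The Fourier transform of $e^{\theta\cdot j-r\lambda(\theta)}\partial_rp_r(j)$ is
that of $p_r^\theta$ multiplied by $\lambda(\theta+\im\xi)$, and
$|\lambda(\theta+\im\xi)|\le t^{-1/3}+C|\xi|$. By \eqref{four}, for $r\le t$,
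\begin{equation}\label{kap}
 \|\kappa_r\|_\infty\le C(1+r)^{-d-2/3},\qquad
 \|\kappa_r\|_1\le C(1+r)^{-d/2-2/3}.
\end{equation}
The last bound is integrable in every dimension. For $\theta\in\ZZ$, Parseval's
identity gives
\[
 \int_0^\infty\|\kappa_r\|_1\,dr=\int_{[-\pi,\pi]^d}
 \frac{|\lambda(\theta+\im\xi)|^2}{-2\re\lambda(\theta+\im\xi)}\,
 \frac{d\xi}{(2\pi)^d}<1,
\]
because $|1+\lambda(\theta+\im\xi)|<1$ for almost every $\xi$. As $t\to\infty$,
the admissible $\theta$ accumulate only on $\ZZ$. By compactness and dominated
convergence, there is $\bar\kappa<1$ such that
$\int_0^t\|\kappa_r\|_1dr\le\bar\kappa$ for all large $t$ and all admissible
$\theta$.

Summing and integrating \eqref{renew} now gives
$\int_0^r\|x_s\|_1ds\le C(1+r)^{1/2}$ and $\int_0^r\|y_s\|_1ds\le C$. Choose
$\vartheta<1$ with $\bar\kappa\vartheta^{-d-1}<1$, and split the time integrals in
\eqref{renew} at $\vartheta r$. We obtain
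\begin{align*}
 \|x_r\|_\infty&\le C(1+r)^{-d}+\bar\kappa\sup_{\vartheta r\le s\le r}\|x_s\|_\infty,\\
 \|y_r\|_\infty&\le C(1+r)^{-d-2/3}+\bar\kappa\sup_{\vartheta r\le s\le r}\|y_s\|_\infty .
\end{align*}
Multiply by $(1+r)^d$ and $(1+r)^{d+2/3}$, respectively, take the supremum over
$r\le t$, and absorb the last terms.
\end{proof}

Taking $\theta$ of length $r^{-1/2}$ in the direction of $j-rv_0$ gives
$\E b_r(j)^2\le Cr^{-d}e^{-2|j-rv_0|/\sqrt r}$ for large $r$. We recover the bound
\begin{equation}\label{coll}
 \sum_j\E b_r(j)^2\le C(1+r)^{-d/2}
\end{equation}
used in \cite{FN}.

\paragraph{A lower bound}
In the drift case we need a lower bound on $b_n(j)$ beyond the range of
Lemma~\ref{l:two}. It comes from a change of measure that depends on the clocks.

\begin{lemma}\label{l:low}
If $n\ge C$ is an integer and $|j-nv_j|\le cn$, then
\[
 \P\Bigl(b_n(j)\ge c\,n^{-d/2}e^{-\gamma(j)-C|j-nv_j|^2/n}\Bigr)\ge c .
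\]
\end{lemma}

\begin{proof}
Write $\theta=\theta_j$ and $v=v_j$. By \eqref{harm}, the matrices
$\beta_l(x,y)=e^{\theta\cdot(y-x)}B_{t-l+1,t-l}(x,y)$, $l\ge1$, are stochastic.
They are independent, have mean $p_1^\theta(y-x)$, and
$e^{\gamma(j)}b_n(j)=\beta_1\cdots\beta_n(0,j)$.

Let $\bar y$ be the mean of the row $\beta_l(x,\cdot)$, let $R$ be the diameter
of its support, and put $\psi_l(x,y)=(y-\bar y)/(1+R)$. On that row, $\psi_l$ has
mean zero and $|\psi_l|\le1$. For $z\in\R^d$ with $|z|\le1/2$, the matrices
\[
 \beta_l^z(x,y)=\beta_l(x,y)\bigl(1+z\cdot\psi_l(x,y)\bigr)
\]
are therefore stochastic. After averaging over the clocks, the chain with these
transition matrices has i.i.d.\ steps with second moment at most $C$ and mean
$v+Hz$. Here $H$ is the expectation of $(1+R)^{-1}$ times the covariance matrix
of $\beta_1(0,\cdot)$. With probability at least $c$, the origin rings once in a
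unit interval and no other site of the support of $p$ rings. Then
$\beta_1(0,y)=p(y)e^{\theta\cdot y}$, which has nondegenerate covariance. Hence
$H\ge cI$, uniformly in $\theta\in\ZZ$.

Take $m=\lfloor n/2\rfloor$ and $z=H^{-1}(j-nv)/m$, so that $|z|\le1/2$ by
hypothesis. Let $U$ be the ball of radius $L\sqrt n$ around $j-(n-m)v$. For a
large constant $L$, the inequalities of Chebyshev and Markov show that
$\beta^z_1\cdots\beta^z_m(0,U)\ge1/2$ with probability at least $1/2$. Given the
clocks, the density of the first $m$ steps of the $\beta^z$-chain with respect to
the $\beta$-chain has second moment at most $(1+|z|^2)^m$. By Cauchy--Schwarz,
with probability at least $1/2$,
\[
 S:=\beta_1\cdots\beta_m(0,U)\ge\tfrac14e^{-m|z|^2}\ge\tfrac14e^{-C|j-nv|^2/n}.
\]

Now condition on $\beta_1,\dots,\beta_m$. The variable
\[
 \sum_{x\in U}\beta_1\cdots\beta_m(0,x)\,\beta_{m+1}\cdots\beta_n(x,j)
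 \le e^{\gamma(j)}b_n(j)
\]
has mean at least $cn^{-d/2}S$ by \eqref{llt}, and $L^2$ norm at most
$Cn^{-d/2}S$ by Lemma~\ref{l:two}. The Paley--Zygmund inequality finishes the
proof.
\end{proof}

\section{The no-noise process}\label{s4}

\begin{thm}\label{t:zero}
Let $d\ge1$. A probability on $\XX$ is invariant for the no-noise process if and
only if it is concentrated on harmonic functions.
\end{thm}

The three lemmas below concern a deterministic $\zeta\in\XX$. We write
$u_t=B_{t,0}\zeta$ and $w=A\zeta$, and $t$ is an integer. Call $\zeta$
\emph{tight} if, for every site $i$ and every $c>0$, the upper density of
\[
 \{t\in\N:\P(|u_t(i)|>M)\ge c\}
\]
tends to zero as $M\to\infty$. Translates of a tight configuration are tight.

\begin{lemma}\label{l:ring}
For all $\zeta$, $j$, $n$ and $M$,
\[
 \P(|u_{n+1}(0)|>M)\ge c\,\P\bigl(b_n(j)|w(j)|>2M\bigr).
\]
\end{lemma}

\begin{proof}
Let $U$ be the ball around $j$ whose radius is the range of $p$. Consider the
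event that there is no ring in $U$ during $[0,1]$, and the event that there is
exactly one, located at $j$. Each has probability $e^{-|U|}$ and is independent
of all other rings. Fix those other rings. Site $j$ reads only sites of $U$, and
no site outside $U$ reads $j$. So the values of $u_1$ on the two events differ
only at $j$, and there by $w(j)$. The values of $u_{n+1}(0)$ then differ by
$B_{n+1,1}(0,j)w(j)$. If this exceeds $2M$ in modulus, one of the two values
exceeds $M$ in modulus.
\end{proof}

\begin{lemma}\label{l:grow}
Let $\zeta$ be tight, $K=3d+1$ and $\delta>0$. Then $w$ grows at most
exponentially, and for all $t$ in a set of density one,
\begin{equation}\label{reg}
 P_s|w|(k)\le(t+|k|)^K
 \exp\Bigl(\gamma(k)+\delta\,\frac{|k-(t-s)v_k|^2}{t+|k|}\Bigr),
 \qquad k\in\Z^d,\ 0\le s\le2t .
\end{equation}
\end{lemma}

\begin{proof}
Call $n$ \emph{good} if $\P(|u_{n+1}(0)|>M)<c_0$, and \emph{bad} otherwise. For
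a small constant $c_0$, Lemmas \ref{l:low} and \ref{l:ring} give
\begin{equation}\label{good}
 |w(j)|\le CMn^{d/2}e^{\gamma(j)+C|j-nv_j|^2/n}
 \qquad\text{if $n\ge C$ is good and }|j-nv_j|\le cn .
\end{equation}
Let $\rho\in(0,1/2)$ be small, depending on $p$ and $\delta$. Take $M$ so large
that the upper density $d_M$ of the bad integers is less than $\rho/2$. Then
$[x,(1+\rho)x]$ contains a good integer for all large $x$. In particular, the
distance $\ell(x)$ from $x$ to the good integers is at most $\rho x$ for large
$x$. For large $|j|$ we apply \eqref{good} with a good $n$ nearest to $\tau_j$.
Below, $C_\zeta$ may depend on $\zeta$, $M$ and $\rho$, but not on $t$.

In the centered case we get $|w(j)|\le C_\zeta(1+|j|)^d$. Hence
$P_s|w|(k)\le C_\zeta(1+s+|k|)^d$, and \eqref{reg} holds for all large $t$.

In the drift case $|j-nv_j|=|v_j|\ell(\tau_j)$, so for large $|j|$
\begin{equation}\label{wj}
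 |w(j)|\le C_\zeta|j|^d\exp\bigl(\gamma(j)+C\ell(\tau_j)^2/\tau_j\bigr).
\end{equation}
This proves the exponential bound. Let $\mathcal R$ be the set of $t$ such that
\[
 \ell(x)\le1+\rho|x-t|\qquad\text{for all }x\in[t/2,2t].
\]
Suppose that a large $t$ violates this at $x$. Then $x$ lies between two
consecutive good integers that enclose $m\ge1$ bad ones, all at most $3t$.
Moreover $\ell(x)\le m$, so $|x-t|\le m/\rho$. Such a gap accounts for at most
$Cm/\rho$ values of $t$. Thus the complement of $\mathcal R$ has upper density at
most $Cd_M/\rho$.

For $t\in\mathcal R$ and large $|j|$ we have
\[
 \ell(\tau_j)^2/\tau_j\le C+C\rho^2(\sqrt t-\sqrt{\tau_j})^2 .
\]
This follows from the definition of $\mathcal R$ if $\tau_j\in[t/2,2t]$, and from
$\ell(\tau_j)\le\rho\tau_j$ otherwise. On the other hand, \eqref{cher} gives
$p_s(j)\le C\exp(-\gamma(j)-c(\sqrt s-\sqrt{\tau_j})^2)$. Combine these bounds with
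\eqref{wj} and
$(\sqrt t-\sqrt{\tau_j})^2\le2(\sqrt t-\sqrt s)^2+2(\sqrt s-\sqrt{\tau_j})^2$.
For small $\rho$, summation over $j$ yields
\[
 P_s|w|(0)\le C_\zeta(1+s)^{2d}\exp\bigl(C\rho^2(\sqrt s-\sqrt t)^2\bigr),
 \qquad s\ge0 .
\]
To pass to a site $k$, use $p_{n_k}(k)P_s|w|(k)\le P_{s+n_k}|w|(0)$, the bound
\eqref{peak}, and
\[
 (\sqrt{s+n_k}-\sqrt t)^2\le\frac{(s+n_k-t)^2}{s+n_k+t}
 \le C+C\,\frac{|k-(t-s)v_k|^2}{t+|k|}.
\]
If $C\rho^2\le\delta$, this gives \eqref{reg} with the prefactor
$C_\zeta(t+|k|)^{3d}$. So \eqref{reg} holds for all large $t\in\mathcal R$. Since
\eqref{reg} does not involve $M$, and $d_M\to0$ as $M\to\infty$, it holds on a set
of density one.
\end{proof}

\paragraph{Regular times}
Fix $\delta=c_1/8$, and call $t$ \emph{regular} if it satisfies \eqref{reg} and
exceeds a large constant. Let $f$ and $g$ be as in Lemma~\ref{l:mart}. The
function $f_z(k)=e^{-z}\sum_nz^nP^nw(k)/n!$ is entire in $z$. For regular $t$,
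$|k|\le t^{1/8}$ and $|z-t|\le\sqrt t$,
\[
 |f_z(k)|\le e^{|z|-\re z}P_{|z|}|w|(k)\le Ct^Ke^{\gamma(k)} .
\]
Let $q_k$ be the Taylor polynomial of degree $D=4K+3$ of $r\mapsto f_{t-r}(k)$
at $0$. Cauchy's estimates give
\begin{equation}\label{tay}
 |f_{t-r}(k)-q_k(r)|\le Ct^{-1}e^{\gamma(k)},
 \qquad0\le r\le2t^{1/4},\ |k|\le t^{1/8}.
\end{equation}
For integers $0\le n<t$ put
\[
 F_n(k)=\int_n^{n+1}|f_{t-r}(k)|\,dr,\qquad
 V_t=\sum_{n<t}\sum_kp_n(k)^2F_n(k)^2 .
\]
The constants in the next lemma do not depend on $\zeta$.

\begin{lemma}\label{l:comp}
Let $\zeta$ be tight, $t$ regular and $L\ge1$. Then
\begin{gather}
 cV_t\le\|u_t(0)-g_t(0)\|_{L^{3/2}}^2\le\Var u_t(0)\le C(V_t+1),\label{cmp1}\\
 \Var Au_t(0)\le C\sum_{n+|k|\le L}F_n(k)^2+CL^{-2/3}(V_t+1).\label{cmp2}
\end{gather}
\end{lemma}

\begin{proof}
\textbf{Lower bound.}
Let $r$ be the first ring of $k$ after $n$, in reversed time, and put
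$\xi_{n,k}=\one\{r\le n+1\}\,b_n(k)|f_{t-r}(k)|$. The weight at $k$ cannot
decrease before $k$ rings. So the quadratic variation of the martingale in
\eqref{mart}, with $\alpha=\delta_0$, is at least $\sum\xi_{n,k}^2$. Since $r-n$ is
exponential and independent of $b_n$, we have $\E\xi_{n,k}\ge e^{-1}p_n(k)F_n(k)$.
The inequalities of Burkholder--Davis--Gundy and Doob, followed by the reverse
Minkowski inequality in $L^{3/4}$, give
\[
 C\|u_t(0)-g_t(0)\|_{L^{3/2}}^2\ge\Bigl\|\sum\xi_{n,k}^2\Bigr\|_{L^{3/4}}
 \ge\sum\|\xi_{n,k}\|_{L^{3/2}}^2\ge e^{-2}V_t .
\]

\textbf{Reduction to unit intervals.}
For $|s|\le1$, the entries of $e^{sA}$ are bounded in modulus by those of
$e^2P_1$. Hence $f_{t-r}(j)^2\le e^4\sum_kp_1(k-j)F_n(k)^2$ for $r\in[n,n+1]$. By
Lemma~\ref{l:mart},
\begin{equation}\label{XY}
 \Var u_t(0)\le C\sum_{n,k}X_n(k)F_n(k)^2,\qquad
 \Var Au_t(0)\le C\sum_{n,k}Y_n(k)F_n(k)^2,
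\end{equation}
where $X_n(k)=\sum_jp_1(k-j)\int_n^{n+1}\E b_r(j)^2dr$, and $Y_n(k)\le4$ is
defined in the same way with $a_r$. Note that convolution with $p_1$ multiplies
$e^{-\theta\cdot j}$ by $e^{\lambda(\theta)}$, which is bounded for bounded
$\theta$.

\textbf{Central pairs.}
Call $(n,k)$ central if $n$ exceeds a large constant and $|k-nv_k|\le n^{3/5}$.
The solution of $\nabla\lambda(\theta)=k/n$ then satisfies
$|\theta-\theta_k|\le Cn^{-2/5}$. So $\theta\in\Theta$ and
$|\lambda(\theta)|\le(n+1)^{-1/3}$. Lemma~\ref{l:two} and \eqref{llt} give
\begin{equation}\label{cen}
 X_n(k)+n^{2/3}Y_n(k)\le Cn^{-d}e^{-2\theta\cdot k+2n\lambda(\theta)}\le Cp_n(k)^2 .
\end{equation}

\textbf{Other pairs.}
We claim that if $(n,k)$ is not central, then
\begin{equation}\label{non}
 \bigl(X_n(k)+Y_n(k)\bigr)F_n(k)^2\le Ce^{-c(n+|k|)^{1/5}}(V_t+1).
\end{equation}
For such a pair, $Q(n,k)\ge c(n+|k|)^{1/5}-C$. By \eqref{harm} we have
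$b_r(j)\le e^{-\theta_k\cdot j}$, so for every $\theta$
\[
 \E b_r(j)^2\le e^{-\theta_k\cdot j}p_r(j)
 \le e^{-(\theta_k+\theta)\cdot j+r\lambda(\theta)} .
\]
The last bound holds for $\E a_r(j)^2$ up to a constant when $\theta\in\Theta$,
since $a_r(j)$ is a finite combination of variables distributed as $b_r(j-i)$.
Choosing $\theta$ as in \eqref{cher} for $(n,k)$ gives
\begin{equation}\label{crude}
 X_n(k)+Y_n(k)\le Ce^{-2\gamma(k)-c_1Q(n,k)} .
\end{equation}

Suppose first that $n+|k|>t^{1/8}$. By \eqref{reg},
\[
 F_n(k)^2\le C(t+|k|)^{2K}e^{2\gamma(k)+4\delta Q(n,k)} .
\]
Since $4\delta=c_1/2$ and $t\le(n+|k|)^8$, the claim follows from \eqref{crude}.

Suppose next that $n+|k|\le t^{1/8}$. Then $n+1$ and $n_k+1$ are at most
$2t^{1/4}$. Every polynomial $q$ of degree at most $D$ satisfies
$\int_n^{n+1}|q|\le C(1+|n-n'|)^D\int_{n'}^{n'+1}|q|$. Apply this to $q_k$ with
$n'=n_k\le C(1+|k|)^2$, and use \eqref{tay} and \eqref{peak}:
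\[
 F_n(k)\le C(1+n+|k|)^{2D}\bigl(F_{n_k}(k)+e^{\gamma(k)}\bigr)
 \le C(1+n+|k|)^{2D+d}e^{\gamma(k)}\bigl(\sqrt{V_t}+1\bigr).
\]
Again the claim follows from \eqref{crude}.

Insert \eqref{cen} and \eqref{non} in \eqref{XY}. This gives \eqref{cmp1}. It
also gives \eqref{cmp2}, because a central pair with $n+|k|>L$ has $n\ge cL$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:zero}]
Harmonic functions are fixed points, which proves one direction. Conversely,
let $\mu$ be invariant and start the process from $\mu$. By Birkhoff's theorem,
the integers $t$ with $|u_t(i)|>M$ almost surely have a density $\Phi_M$. It
decreases in $M$ and has mean $\mu(|\zeta(i)|>M)$, so it decreases to zero.
Conditioning on $u_0=\zeta$, we see that the Ces\`aro limit of $\P(|u_t(i)|>M)$
decreases to zero for $\mu$-almost every $\zeta$. Hence almost every $\zeta$ is
tight. Fix such a $\zeta$.

Put $W_t=g_t(0)^2+V_t$. If $t$ is regular and $W_t\ge1$, then \eqref{cmp1} and
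$\E u_t(0)=g_t(0)$ give
\[
 c\sqrt{W_t}\le\|u_t(0)\|_{L^{3/2}}\le\|u_t(0)\|_{L^2}\le C\sqrt{W_t}.
\]
By the Paley--Zygmund argument, $\P(|u_t(0)|\ge c\sqrt{W_t})\ge c$. Since $\zeta$
is tight, the upper density of $\{t:W_t>M\}$ tends to zero as $M\to\infty$.
Applying this to translates of $\zeta$, we see that for each $k$ the upper
density $d_M(k)$ of $\{t:|g_t(k)|>M\}$ also tends to zero.

Say that a sequence tends to zero \emph{in density} if it exceeds each positive
threshold only on a set of density zero. We claim that, for fixed $k$ and $L$,
\begin{equation}\label{fzero}
 \sup_{0\le r\le L+1}|f_{t-r}(k)|\longrightarrow0\quad\text{in density.}
\end{equation}
Fix $M$ and an integer $J\ge L+1$. Outside a set of $t$ of upper density at most
$(D+2)d_M(k)$, the time $t$ is regular and $|g_{t-lJ}(k)|\le M$ for
$l=0,\dots,D+1$. For large such $t$, \eqref{tay} shows that the polynomial
$g_t(k)-\int_0^rq_k$ is bounded by $M+1$ at the $D+2$ points $r=lJ$. Its degree is
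at most $D+1$, so Lagrange interpolation gives $|q_k|\le C(M+1)/J$ on $[0,J]$.
Use \eqref{tay} once more, and let $J\to\infty$ and then $M\to\infty$. This
proves \eqref{fzero}.

We have $\E(Au_t(0))^2=f_t(0)^2+\Var Au_t(0)$. In \eqref{cmp2}, the first sum tends
to zero in density for each $L$, by \eqref{fzero}. The second term is at most
$CL^{-2/3}(M+1)$ when $W_t\le M$. Letting $L\to\infty$ and then $M\to\infty$, we
find that $\E(Au_t(0))^2\to0$ in density. By invariance and bounded convergence,
\[
 \int\bigl(1\wedge|A\zeta(0)|\bigr)\,\mu(d\zeta)
 =\int\frac1T\sum_{t=1}^T\E\bigl(1\wedge|Au_t(0)|\bigr)\,\mu(d\zeta)
 \longrightarrow0 .
\]
So $A\zeta(0)=0$ almost surely. The same holds at every site, since translates of
$\mu$ are invariant.
\end{proof}

\section{Time and space convergence}\label{s5}

\begin{thm}\label{t:main}
Suppose that $G$ is not a point mass.

\smallskip\noindent\textbf{Existence.}
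The harness process has an invariant measure if and only if \eqref{cond} holds.

\smallskip\noindent
Assume now that \eqref{cond} holds and that $G$ is centered.

\smallskip\noindent\textbf{Time convergence.}
For all $\Lambda\subset\Z^d$, $t\in\R$ and $i\in\Z^d$, the heights
$\eta^\Lambda_{[t-s,t]}(i)$ converge almost surely and in $L^1$, as $s\to\infty$,
to a limit $\eta_t^\Lambda(i)$. The process $\eta_t=\eta_t^{\Z^d}$ is a stationary
harness process.

\smallskip\noindent\textbf{Space convergence.}
For every sequence $\Lambda_m\nearrow\Lambda$, we have
$\eta_t^{\Lambda_m}(i)\to\eta_t^\Lambda(i)$ almost surely and in $L^1$.

\smallskip\noindent\textbf{Classification.}
A probability $\mu$ on $\XX$ is invariant if and only if it is the law of
$\eta_0+h$ for a random harmonic function $h$ independent of $\eta_0$. The law of
$h$ is determined by $\mu$, and $\mu$ is extremal exactly when $h$ is
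deterministic.
\end{thm}

Centering is no restriction. If $G$ has mean $a$, choose $h_a$ with $Ah_a=-a$; a
multiple of $v_0\cdot i$ will do in the drift case, and a multiple of $|i|^2$ in
the centered case. Subtracting $h_a$ from the heights turns the noise into
$\eps-a$. Thus Theorems \ref{t:zero} and \ref{t:main} together cover every $G$.

Both convergence statements come from the next lemma. Its comparison process is
essentially the Gaussian martingale constructed in \cite[Section 4]{FN}.

\begin{lemma}\label{l:max}
Let $\eps_k$ be independent centered variables, and let $0\le c_k(m)\nearrow c_k$
as $m\to\infty$ be constants. Suppose that $\sigma=(\sum_kc_k^2\eps_k^2)^{1/2}$
is integrable. Then the series $S_m=\sum_kc_k(m)\eps_k$ and $S=\sum_kc_k\eps_k$
converge in $L^1$, $\E\sup_m|S_m|\le C\,\E\sigma$, and $S_m\to S$ almost surely and
in $L^1$.
\end{lemma}

\begin{proof}
First let $k$ and $m$ range over finite sets. Put $x_k(m)=c_k(m)|\eps_k|$ and
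$x(0)=0$. By symmetrization and the comparison of random signs with Gaussian
variables (see \cite{LT}),
\[
 \E\sup_m|S_m|\le C\,\E\sup_m\sum_k\chi_kx_k(m),
\]
where the $\chi_k$ are independent standard Gaussians. For $m\le m'$,
monotonicity gives $\|x(m')-x(m)\|_2^2\le\|x(m')\|_2^2-\|x(m)\|_2^2$. Given the
$\eps_k$, apply the Sudakov--Fernique inequality to compare with a Brownian motion
at the times $\|x(m)\|_2^2\le\sigma^2$. This gives $\E\sup_m|S_m|\le C\,\E\sigma$.

Applied to tails in $k$, this bound proves that the series converge in $L^1$,
and it then extends to infinite index sets. Applied to $c_k(m)-c_k(m_0)$ with
$m\ge m_0$, and to $c_k-c_k(m_0)$, it proves the last assertion by dominated
convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
\textbf{Time and space convergence.}
Assume \eqref{cond} and let $G$ be centered. Put
$\sigma^2=\sum_{(T,j):\,T\le t}B_{t,T}(i,j)^2\eps(T,j)^2$. Call a ring small if
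$|\eps(T,j)|\le(1+t-T)^{d/2}$. By \eqref{coll}, the small rings contribute to
$\E\sigma^2$ at most
\[
 C\int_0^\infty(1+r)^{-d/2}\,\E\bigl[\eps^2;\,|\eps|\le(1+r)^{d/2}\bigr]dr
 \le C\,\E|\eps|^{1+2/d}.
\]
Over the other rings, the sum of $B_{t,T}(i,j)|\eps(T,j)|$ has mean
\[
 \int_0^\infty\E\bigl[|\eps|;\,|\eps|>(1+r)^{d/2}\bigr]dr\le\E|\eps|^{1+2/d}.
\]
Hence $\E\sigma<\infty$.

Now apply Lemma~\ref{l:max} given the clocks, with $k$ running over the rings.
For time convergence use the weights $B^\Lambda_{t,T}(i,j)\one\{T>t-s\}$, which
change only at a discrete sequence of values of $s$. For space convergence use
$B^{\Lambda_m}_{t,T}(i,j)\nearrow B^\Lambda_{t,T}(i,j)$. All these weights are at
most $B_{t,T}(i,j)$, so the maximal inequality also gives unconditional $L^1$
convergence. Since the rows of $B_{t,s}$ have finite support, passing to the
limit in \eqref{rep} gives
\begin{equation}\label{stat}
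 \eta_t=B_{t,s}\eta_s+\eta_{[s,t]} .
\end{equation}
Here $\eta_s$ is independent of the rings and noises after time $s$, and its law
$\nu$ does not depend on $s$. So $\nu$ is invariant.

\textbf{Existence.}
By the above and the remark on centering, \eqref{cond} is sufficient. Conversely,
let $\mu$ be invariant. Run two copies from time $-s$ to time $0$, with the same
initial configuration of law $\mu$, the same clocks and independent noises. Their
difference at the origin is
\[
 \sum_{(T,j):\,-s<T\le0}B_{0,T}(0,j)\,\tilde\eps(T,j),
\]
where $\tilde\eps$ is the difference of two independent samples of $G$. Both
copies have law $\mu$, so these sums form a tight family. Given the clocks and
the $|\tilde\eps|$, they are sums with independent random signs. The
Paley--Zygmund inequality therefore gives
$\sum_{T\le0}B_{0,T}(0,j)^2\tilde\eps(T,j)^2<\infty$ almost surely. Given the clocks,
the terms are independent and nonnegative, so almost surely
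\[
 \sum_{(T,j):\,T\le0}\varphi\bigl(B_{0,T}(0,j)\bigr)<\infty,
 \qquad\text{where }\varphi(x)=\E\bigl(1\wedge x^2\tilde\eps^2\bigr).
\]

For $n\ge C$ and $|j-nv_0|\le\sqrt n$, let $E_{n,j}$ be the event that
$b_n(j)\ge cn^{-d/2}$ and that $j$ rings in the reversed time interval $(n,n+1]$.
By \eqref{llt}, Lemma~\ref{l:two} with $\theta=0$ and Paley--Zygmund,
$\P(E_{n,j})\ge c_2$ for some $c_2>0$. Keeping only the first of these rings, we
see that $\sum_{n,j}\one_{E_{n,j}}\varphi(n^{-d/2})<\infty$ almost surely. Take the
expectation on an event of probability at least $1-c_2/2$ on which this sum is
bounded. It follows that
\[
 \sum_nn^{d/2}\varphi(n^{-d/2})<\infty .
\]
Since $\varphi(n^{-d/2})\ge\varphi(1)n^{-d}$ and $\varphi(1)>0$, we must have
$d\ge3$. Since $\varphi(n^{-d/2})\ge\P(|\tilde\eps|\ge n^{d/2})$, we must have
$\E|\tilde\eps|^{1+2/d}<\infty$, and hence $\E|\eps|^{1+2/d}<\infty$.

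\textbf{Classification.}
The laws of $\eta_0+h$ are invariant because $B_{t,s}h=h$. Conversely, let $\mu$
be invariant. Consider the Feller process on $\XX^2$ made of a no-noise process
and a harness process with the same clocks. Start it from $(\zeta,0)$, with
$\zeta$ of law $\mu$. The sum of its components has law $\mu$ at all times, and
the second component converges in law to $\nu$. So its laws are tight, and a weak
limit of their time averages is invariant for the pair process. Let $(h,\xi)$
have this limit law. Then $h+\xi$ has law $\mu$, $\xi$ has law $\nu$, and $h$ is
harmonic by Theorem~\ref{t:zero}.

Run the pair process from $(h,\xi)$ with fresh clocks and noises. At time $t$ it
equals
\[
 \bigl(h,\;B_{t,0}\xi+\eta_{[0,t]}\bigr).
\]
By \eqref{stat}, $B_{t,0}\xi$ has the law of $\eta_0-\eta_{[-t,0]}$, so it tends to
zero in probability. The field $\eta_{[0,t]}$ is independent of $h$ and converges
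in law to $\nu$. Since the law of the pair does not depend on $t$, $h$ and $\xi$
are independent.

Moreover $B_{t,0}(h+\xi)\to h$ in probability. So the law of $h$ is the limit law
of the no-noise process started from $\mu$, and is determined by $\mu$. The map
from the law of $h$ to $\mu$ is thus an affine bijection, and it preserves
extreme points.
\end{proof}

The proof of space convergence needs only the integrability of $\sigma$ formed
with $B^\Lambda$. It therefore also applies in $d=1,2$, whenever $G$ is centered
with finite variance and $\sup_s\Var\eta^\Lambda_{[-s,0]}(i)<\infty$.

\section{Uniqueness and Gibbs measures}\label{s6}

In this section, \emph{ergodic} means invariant and ergodic under the
translations of $\Z^d$. Bou-Rabee \cite{BR} has recently proved that, for the
simple random walk, a random harmonic function with translation invariant law
is almost surely constant. We use this only for the last assertion below.

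\begin{corol}
Let $G$ be centered and nondegenerate, and assume \eqref{cond}. Then the law of
$\eta_0$ is the only ergodic invariant measure of mean zero. If $p$ is the simple
random walk, the ergodic invariant measures, integrable or not, are exactly the
laws of $\eta_0+a$ with $a\in\R$.
\end{corol}

\begin{proof}
The field $\eta_0$ has mean zero. It is ergodic, being an equivariant function of
i.i.d.\ data. Let $\mu$ be an ergodic invariant measure. The law of $h$ in
Theorem~\ref{t:main} is unique, and hence translation invariant. If $\mu$ has a
finite mean, then so does $h(0)$, and $h=P_th$ gives
\[
 \E|h(i)-h(0)|\le\E|h(0)|\sum_j|p_t(j-i)-p_t(j)|\longrightarrow0 .
\]
So $h$ is constant in space. For the simple random walk this holds without
integrability, by \cite{BR}. In both cases $h(0)$ is the spatial average of
$\eta_0+h$, so it is deterministic and equals the mean of $\mu$.
\end{proof}

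\paragraph{The process seen from the height at the origin}
For centered $G$ with finite variance and any $d\ge1$, it is shown in \cite{FN}
that $\eta_{[-t,0]}-\eta_{[-t,0]}(0)$ converges to a field $\Delta_0$ whose law is
invariant for the process seen from the height at the origin. The following was
conjectured there for $d=1,2$. Its serial analogue is in \cite{SZ}.

\begin{propos}
The law of $\Delta_0$ is the only invariant measure of this process whose
increments are ergodic with mean zero.
\end{propos}

\begin{proof}
The increments of $\Delta_0$ are centered and are an equivariant function of
i.i.d.\ data. Let $\zeta$ be independent of the clocks, with ergodic increments of
mean zero. By \eqref{rep}, it suffices to show that $\alpha B_{t,0}\zeta\to0$ in
$L^1$ for $\alpha=\delta_i-\delta_0$.

Repeat the proof of Lemma~\ref{l:two} with $b^\alpha$ in place of $a$ and with
$|\theta|\le t^{-1/2}$. The Fourier multipliers $\lambda(\theta+\im\xi)$ and
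$e^{(\theta+\im\xi)\cdot i}-1$ are both $O(t^{-1/2}+|\xi|)$. So the kernel and the
source term in \eqref{renew} both satisfy \eqref{kap} with $1$ in place of $2/3$.
Choosing $\theta$ as for \eqref{coll}, we get
\[
 \E|b_t^\alpha(j)|\le C_i\,t^{-(d+1)/2}e^{-|j-tv_0|/\sqrt t}
 \qquad\text{for large }t.
\]

For a coordinate vector $e$, the averages $(\zeta(ne)-\zeta(0))/n$ converge in
$L^1$. A translation changes the numerator by an amount bounded in $L^1$, so the
limit is translation invariant and hence zero. Thus
$\E|\zeta(j)-\zeta(k)|=o(|j-k|)$. Let $k$ be a site nearest to $tv_0$. Since
$\sum_jb^\alpha_t(j)=0$,
\[
 \E|\alpha B_{t,0}\zeta|\le\sum_j\E|b_t^\alpha(j)|\;\E|\zeta(j)-\zeta(k)|
 \longrightarrow0 .\qedhere
\]
\end{proof}

\paragraph{Gaussian noise}
Let $d\ge3$, let $p$ be symmetric with $p(0)=0$, and let $G$ be standard
Gaussian. The harness process is then the heat bath dynamics of the harmonic
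crystal, and the law of $\eta_0$ is a reversible Gibbs measure \cite{Hs1,FN}.
Adding a harmonic function commutes with the dynamics and preserves the DLR
equations, and both reversibility and the Gibbs property pass to mixtures. By
Theorem~\ref{t:main}, every invariant measure of this dynamics on $\R^{\Z^d}$,
tempered or not, is a reversible Gibbs measure.

\end{document}
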